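\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\J}{\mathcal{J}}
\newcommand{\scrit}{s_{\mathrm{crit}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ROPT}{\overline{\mathrm{OPT}}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor_W}
\newcommand{\ce}[1]{\lceil #1\rceil_W}

\title{A Near-Linear Time Approximation Scheme\\ for Speed Scaling with Sleep States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ preemptible jobs with release times, deadlines and volumes, on one processor that can vary its speed and can be put to sleep. The task is to meet all deadlines with the least energy. The problem is NP-hard, and Antoniadis, Huang and Ott gave a fully polynomial-time approximation scheme for it. Its running time is a polynomial of high degree that also depends on the power function. In near-linear time, the best known ratio is $35/18$, even for a processor of fixed speed.

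We give a deterministic $(1+\eps)$-approximation that runs in time $\tO(n/\eps^4+n\log U)$, where $U$ bounds the integer job data. The bound is uniform over all convex power functions, and it holds with a maximum speed and with any number of sleep states. The scheme thins out the instance until few jobs overlap. It then runs a dynamic program in which only few tables need high precision.
\end{abstract}

\section{Introduction}

A processor has two main ways of saving energy. With \emph{speed scaling} it slows down, which pays off because power is convex in speed. With a \emph{sleep state} it avoids the power that it draws merely for being switched on, at the price of a wake-up cost. The two mechanisms compete, since a slower processor has less time to sleep. We study how fast one can find a nearly optimal balance between them.

The input is a set $\J$ of $n$ jobs. Job $j$ has a volume $v_j>0$, which must be processed, possibly with preemptions, in its \emph{allowed interval} $[r_j,d_j)$. We assume $\min_j r_j=0$ and write $d_{\max}=\max_j d_j$ and $V=\sum_j v_j$.

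At speed $s$ the processor handles volume $s$ per time unit and draws power $P(s)$. The function $P$ is convex and non-decreasing with $P(0)>0$. It may be infinite above a maximum speed, and it is continuous where it is finite. As in~\cite{ISG,AHO}, we are given a \emph{critical speed} $\scrit$ that minimizes $P(s)/s$.

A \emph{schedule} partitions $[0,d_{\max})$ into finitely many active intervals and \emph{gaps}. In an active interval the processor has a constant speed $s$, works on at most one job, and pays $P(s)$ per time unit. In a gap of length $x$ it does no work and pays $h(x)$. Here $h\ge0$ is any concave non-decreasing function with $h(x)\le P(0)x$; in particular, $h$ is subadditive. The model of~\cite{AHO}, with one sleep state and wake-up cost $C$, is the case $h(x)=\min\{P(0)x,C\}$. Each further sleep state, with power $\beta_i$ and wake-up cost $C_i$, adds a term $C_i+\beta_ix$ to this minimum~\cite{AIS}. A schedule is \emph{feasible} if it completes every job in its allowed interval. We denote the optimal energy by $\OPT$ and assume that it is finite.

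Running times count arithmetic operations, comparisons, and evaluations of $P$ and $h$. The notation $\tO$ hides factors polynomial in $\log(n/\eps)$.

\subsection{Previous Work}

Yao, Demers and Shenker~\cite{YDS} solved speed scaling without sleep states. Their schedule, called YDS, can be computed in time $O(n^2)$~\cite{LYY}. Irani, Shukla and Gupta~\cite{ISG} added the sleep state and gave a $2$-approximation. Albers and Antoniadis~\cite{AA} lowered the ratio to $4/3$ and proved NP-hardness, which Kumar and Shannigrahi~\cite{KS} extended to every fixed strictly convex power function.

Antoniadis, Huang and Ott~\cite{AHO} then obtained a fully polynomial-time approximation scheme (FPTAS). They did not optimize its running time. With the parameters of the arXiv version, evaluating their recurrence takes on the order of $n^{31}/\eps^{17}$ steps, up to logarithmic factors. Their rounding raises speeds, so the time also depends on $P(2\scrit)/P(\scrit)$, and a maximum speed is not covered. We know of no faster FPTAS.

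A processor of fixed speed is the special case in which $P(s)=1$ for $s\le1$ and $P(s)=\infty$ otherwise. Building on Baptiste~\cite{B06}, Baptiste, Chrobak and D\"urr~\cite{BCD} solved this case exactly, for one sleep state, in time $O(n^5)$. In time $O(n\log n)$, ratio $2$ was achieved in~\cite{ISG} and ratio $35/18$ by Antoniadis, Kumar and Kumar~\cite{AKK}. The latter authors also get close to ratio $1$ in near-linear time, provided that processing energy and wake-up energy differ by a large factor. For parallel processors of fixed speed, see~\cite{AGKK,AKK,Bid}.

\subsection{Our Contribution}

We compute a $(1+\eps)$-approximation in time
\[
\tO\big(\min\{n/\eps^4,\ n^2/\eps^3\}\big)
\]
plus the time for one YDS schedule (Theorem~\ref{thm:main}). For integer job data bounded by $U$, the total is $\tO(n/\eps^4+n\log U)$. The dependence on $n$ is thus optimal up to logarithmic factors, and no constant depends on $P$ or $h$. For a processor of fixed speed, the ratio achievable in near-linear time drops from $35/18$ to $1+\eps$.\footnote{In~\cite{AKK} the data are integers, and the processor starts and ends asleep. Add two unit jobs with unit-length intervals, at distance at least $C$ before and after all other jobs. This converts their objective into ours, shifted by $C+2\le2\,\OPT$.} We do not claim that the exponent of $1/\eps$ is optimal. Whether time $\tO(n/\eps)$ is possible remains open.

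The scheme rests on three ideas. First, in a suitable relaxation, missing volume can be repaired at unit price. This lets us replace the instance by one in which only $\tO(1/\eps)$ allowed intervals overlap. Second, our dynamic program solves covering problems. For a starting time and an energy budget, it stores only the latest time that can be reached, and partial solutions may overlap. Third, preemptions can be nested to depth about $1/\eps$, which calls for high precision. We show that high precision is needed only for subproblems that start close to the release time of their job, and there are few of these.

Several ingredients come from earlier work. The decomposition of earliest-deadline-first (EDF) schedules goes back to~\cite{B06,BCD}, and \cite{BCD} also maximizes a completion time under a budget. Zones, blocks, equal job pieces and geometrically spaced time points are from~\cite{AHO}. Handling high speeds by YDS is due to~\cite{ISG}. Lemma~\ref{lem:repair} extends the repair step of~\cite{AGKK,AKK} to variable speeds. Lemma~\ref{lem:thin} combines an interval tree with small $\eps$-approximations for quadrants. These are known to exist (see, e.g.,~\cite{Phi}), and we give a direct construction. List trimming~\cite{IK} and heavy and light children~\cite{ST} are standard.

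Section~\ref{sec:prelim} introduces the relaxation. Section~\ref{sec:disc} thins out the instance and decomposes a near-optimal schedule. Section~\ref{sec:dp} gives the dynamic program and proves the theorem.

\section{Preliminaries}\label{sec:prelim}

Release times and deadlines are called \emph{events}. A \emph{zone} is the half-open interval between two consecutive events, so there are fewer than $2n$ zones. We assume that $\eps$ is below a suitable absolute constant and prove the ratio $1+O(\eps)$. All hidden constants are absolute.

Rescale energy and time so that $P(\scrit)=\scrit$ and $P(0)=1$. Define
\[
\bar P(s)=\begin{cases}P(s)&\text{if }s\le\scrit,\\ s&\text{if }s\ge\scrit,\end{cases}
\qquad Q=P-\bar P .
\]
We have $P(s)\ge s$, with equality at $\scrit$. Hence $\bar P$ is convex, non-decreasing and $1$-Lipschitz, and $\bar P(s)\ge\max\{1,s\}$. The function $Q$ is convex and non-decreasing, and it vanishes on $[0,\scrit]$.

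The \emph{relaxed energy} $\bar E$ of a schedule is its energy with $\bar P$ in place of $P$. Let $\ROPT$ be its infimum over all feasible schedules, with no limit on the speed. Processing volume $w$ uniformly in time $\ell>0$ has relaxed energy $e(\ell,w)=\ell\bar P(w/\ell)\ge\max\{\ell,w\}$. Moreover,
\begin{align}
e(\ell+\ell',w+w')&\le e(\ell,w)+e(\ell',w'),\label{eq:sub}\\
e(\ell',w')&\le e(\ell,w)+(\ell'-\ell)^++(w'-w)^+ .\label{eq:lip}
\end{align}
The first inequality is Jensen's. For the second, $e$ is non-decreasing and $1$-Lipschitz in $w$. It is non-decreasing in $\ell$ because $\bar P(s)-s$ is non-negative and non-increasing, and $e(\ell+x,w)\le e(\ell,w)+x$ by~\eqref{eq:sub}.

A \emph{profile} is a non-negative step function on $[0,d_{\max})$. The speed profile $y$ of YDS minimizes $\int f(s(t))\,dt$ among feasible schedules, simultaneously for all convex non-decreasing $f$~\cite{YDS}. Put $E_Q=\int Q(y(t))\,dt$.

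For integer job data bounded by $U$, the profile $y$ can be found, before rescaling, in time $O(n\log n\log(nU))$. Indeed, for any $s$, the bipartition procedure of~\cite{LY,LYY06} splits an instance in time $O(n\log n)$ into two independent instances. They consist of the jobs with YDS speed at least $s$ and below $s$, respectively. As in~\cite{LYY}, apply it recursively, halving the range of speeds each time. YDS speeds lie in $[0,nU]$ and have denominators at most $U$. So after $O(\log(nU))$ levels each instance has a single speed, namely its volume divided by the length of the union of its allowed intervals.

\begin{lemma}\label{lem:bounds}
Let $\Lambda=V+\sum_Z h(|Z|)$, where $Z$ ranges over the zones. Then $\OPT\ge\ROPT+E_Q$ and $\max\{V,\Lambda/(2n)\}\le\ROPT\le\Lambda$.
\end{lemma}
\begin{proof}
The first claim follows from $P=\bar P+Q$. We have $V\le\ROPT$ because $\bar P(s)\ge s$. We have $h(|Z|)\le\ROPT$ for each zone because $h$ is monotone and subadditive, and an active interval of length $x$ costs at least $x\ge h(x)$. For the upper bound, run each job right after its release at a very high speed, and make the rest of each zone a gap.
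\end{proof}

For a union $Z$ of zones, let $v_\J(Z)$ be the volume of the jobs whose allowed intervals lie in $Z$. This function is supermodular. The \emph{deficiency} of a profile $s$ is
\[
\df_\J(s)=\max_Z\Big(v_\J(Z)-\int_Z s\Big)\ge0 .
\]
By the max-flow min-cut theorem, this is the least volume that must remain unprocessed at speeds $s$. If it is zero, EDF meets all deadlines.

\begin{definition}
A \emph{run} is an interval of length $\ell>0$ together with a volume $w\ge0$. It has speed $w/\ell$ and cost $e(\ell,w)$. A gap $[p,q)$ has cost $h(q-p)$, and it is \emph{admissible} if no $j\in\J$ has $p<r_j$ and $d_j<q$. A \emph{plan} is a finite multiset of runs and admissible gaps, which may overlap. Its cost is the sum of their costs. Its profile at time $t$ is the sum of the speeds of the runs that contain $t$.
\end{definition}

\begin{lemma}\label{lem:repair}
Suppose we are given $y$ and a plan with $N$ elements, cost $E$ and profile $\mu$ that covers $[0,d_{\max})$. In time $O((N+n)\log(N+n))$ we can compute a feasible schedule for $\J$ of energy at most $E+\df_\J(\mu)+E_Q$.
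\end{lemma}
\begin{proof}
Sort the gaps by their left ends, and remove from each the part covered by its predecessors. They are now disjoint, still admissible, and no more expensive. The remaining time $A$ is covered by runs. Let $s_0=\min\{\mu,\scrit\}$ on $A$ and $s_0=0$ elsewhere. At any time, the runs together draw relaxed power at least $\mu$. On $A$ they draw at least $\bar P(\mu)=\bar P(s_0)+\mu-s_0$. Since $\df_\J(s_0)\le\df_\J(\mu)+\int(\mu-s_0)$, we get
\begin{equation}\label{eq:start}
\int_A\bar P(s_0)+(\text{cost of the gaps})+\df_\J(s_0)\le E+\df_\J(\mu).
\end{equation}

We now raise the profile, starting from $s=s_0$ and never exceeding $\bar s=\max\{\scrit,y\}$. Note that $\df_\J(\bar s)=0$. Cut the zones into $O(N+n)$ cells on which $s_0$ and $\bar s$ are constant, and write $\phi(Z)=v_\J(Z)-\int_Zs$. For each deadline $d$, in increasing order, choose an event $r<d$ that maximizes $\Delta=\phi(I)$ for $I=[r,d)$. If $\Delta>0$, add volume $\Delta$ by filling the cells before $d$ up to $\bar s$, from right to left. The last of these cells may be raised only partly. All added volume lies in $I$, because $\int_I\bar s\ge v_\J(I)$.

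Each interval $[r',d)$ either receives all of $\Delta$ or is filled completely. By induction, $\phi(Z)\le0$ therefore holds after the step for all $Z\subseteq[0,d)$, and $\phi(I)=0$. If $Z$ attains the new deficiency, supermodularity gives
\[
\phi(Z\cup I)\ge\phi(Z)+\phi(I)-\phi(Z\cap I)\ge\phi(Z).
\]
Before the step, $\phi(Z\cup I)$ was larger by $\Delta$. So the deficiency has dropped by at least $\Delta$. In the end $\df_\J(s)=0$ and $\int(s-s_0)\le\df_\J(s_0)$. For the time bound, keep the unfilled cells on a stack, and the values $\phi([r,d))$ in a segment tree with prefix additions and prefix maxima.

Run EDF at speeds $s$. A job that is processed in a gap $[p,q)$ has $r_j\le p$ or $d_j\ge q$. Execute the work of the first kind from $p$ onwards, and the other work so that it ends at $q$, both at speed $\bar s$ and in the original order. Since $s\le\bar s$, the first kind only moves left, the second only moves right, and the two do not overlap. The schedule remains feasible, and what is left of $[p,q)$ is one gap.

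As $\bar s\ge\scrit$, the relaxed energy of the moved work equals its volume. On $A$ we have $\bar P(s)\le\bar P(s_0)+s-s_0$. Hence the relaxed energy is at most the left side of~\eqref{eq:start}. The true energy exceeds it by at most $\int Q(\bar s)=E_Q$.
\end{proof}

\section{Thinning and Decomposing the Problem}\label{sec:disc}

By Lemma~\ref{lem:repair}, it suffices to find a cheap plan of small deficiency. We first use this freedom to simplify the jobs. We then define a family of subproblems and show that some near-optimal schedule can be assembled from them. Events, zones and admissibility always refer to the original instance $\J$.

Let $\lambda=\lceil\log_2(4n/\eps)\rceil$, and let $G$ be the smallest power of two that is at least $\min\{n,(\lambda+1)/\eps\}+1$. Store the events in a balanced binary search tree, the \emph{event tree}. It has at most $\lambda$ levels.

\begin{lemma}\label{lem:thin}
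In time $\tO(n)$ we can compute an instance $\J'$ with $m$ jobs, $2\le m\le n+1$, and total volume at most $V$. Its release times and deadlines are events, and the following hold.
\begin{enumerate}
\item $\J'$ is partitioned into \emph{groups} of at most $G$ jobs, one for each event $x$. If $k$ is in the group of $x$, then all events in $[r_k,d_k]$ lie in the subtree of $x$.
\item Every allowed interval of $\J'$ contains one of $\J$. One job, the \emph{dummy}, has volume $0$ and allowed interval $[0,d_{\max})$.
\item $|\df_\J(s)-\df_{\J'}(s)|\le\eps V$ for every profile $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $j\in\J$ into the group of the event in $[r_j,d_j]$ that is closest to the root. Keep the groups with at most $(\lambda+1)/\eps$ jobs. Any other group, of event $x$ and total volume $V_x$, is replaced as follows.

Let $\theta=\eps V_x/(\lambda+1)$. Place the jobs, sorted by release time, at the leaves of a balanced binary tree. Each leaf has a \emph{balance}, initially $0$, and the balance of a subtree is the sum over its leaves. Scan the jobs by deadline. For job $j$, add $v_j$ to its leaf. Then, while the balance of the root is at least $\theta$, walk down through nodes of positive balance to a leaf $i$, subtract $\theta$ there, and create a job of volume $\theta$ with allowed interval $[r_i,d_j)$. Job $i$ has already been scanned, so this interval contains $[r_i,d_i)$. At most $(\lambda+1)/\eps$ jobs are created. After adding the dummy to the group of the root, we have properties 1 and 2.

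No balance ever falls below $-\theta$, and after each job the balance of the root lies in $[0,\theta)$. A suffix of the leaves is a union of at most $\lambda$ subtrees, and so is its complement. Its balance therefore lies between $-\lambda\theta$ and $(\lambda+1)\theta=\eps V_x$. Now compare the old and the new volume of the group inside an interval $[p,q)$. Their difference is the balance of the suffix $\{i:r_i\ge p\}$ after all deadlines up to $q$ have been scanned.

Finally, let $Z$ be a union of zones. All old and new jobs of the group have $x\in[r,d]$, and at most one maximal interval of $Z$ has $x$ in its closure. So the group contributes at most $\eps V_x$ to $|v_\J(Z)-v_{\J'}(Z)|$. Summing over $x$ gives property 3.
\end{proof}

\subsection{Further Definitions and Notation}

Number the jobs of $\J'$ as $1,\dots,m$ by non-decreasing deadline, with the dummy last. Split each job into $2^\lambda$ \emph{pieces} of equal volume. Fix a balanced binary tree with leaves $1,\dots,m$. The leaf set $I=(a,b]=\{a+1,\dots,b\}$ of any of its nodes is called a \emph{range}.

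A group is \emph{visible} at time $p$ if its event lies on the path from the root of the event tree to the first event at or after $p$. At most $\lambda$ groups are visible at $p$. By Lemma~\ref{lem:thin}(1), they include the group of every job $k$ with $r_k\le p\le d_k$.

A \emph{class} is a number $c\in\{1,2,4,\dots,G\}$. Sort each group by release time. The set $N_c(p)$ of \emph{nearby jobs} contains, from each group visible at $p$, the last $c$ jobs with $r_k<p$ and the first $c$ jobs with $r_k\ge p$, or all of them if there are fewer. Thus $|N_c(p)|\le2c\lambda$, and $N_G(p)$ contains all visible groups.

Subproblems are named by \emph{symbols}. For times $p$ and $q$, each symbol has a \emph{demand}, which is the work to be done if the subproblem starts at $p$ and ends at $q$.

\begin{definition}
Let $D_b(p,q)=\{i\le b: p\le r_i<q\}$. There are three kinds of symbols.
\begin{itemize}
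\item The \emph{prefix symbol} $S_b$, for $0\le b\le m$, demands $D_b(p,q)$.
\item The \emph{job symbol} $X_{k,l}$, for $0\le l\le\lambda$, demands $2^l$ pieces of $k$ together with $D_{k-1}(p,q)$. A further job symbol $Y_k$ has the same demand as $X_{k,0}$.
\item The \emph{range symbol} $R(I,K)$ has a range $I=(a,b]$ and a set $K=\{i\in I:r_i\ge r\}$ for some $r$. It demands $\{i\in K:r_i<q\}\cup D_a(p,q)$. We write $R_k$ for $R(\{k\},\{k\})$.
\end{itemize}
\end{definition}

\begin{definition}
The following \emph{rules} are \emph{available} at time $p$ in class $c$.
\begin{itemize}
\item[(R1)] For $k\in N_c(p)$ and $1\le l\le\lambda$:
\[
R_k\to X_{k,\lambda}\,S_{k-1},\qquad X_{k,l}\to X_{k,l-1}\,X_{k,l-1},\qquad X_{k,0}\to Y_k\,S_{k-1}.
\]
\item[(R2)] For each range $I=(a,b]$ whose parent contains a job of $N_c(p)$:
\[
S_b\to S_a\;R(I,\{i\in I:r_i\ge p\}).
\]
\item[(R3)] If $c=G$, then for each range $I$ with left and right children $I_1,I_2$, each $k\in I\cap N_G(p)$, and $K=\{i\in I:r_i\ge r_k\}$:
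\[
R(I,K)\to R(I_1,K\cap I_1)\;R(I_2,K\cap I_2).
\]
\end{itemize}
\end{definition}

Only $O(c\lambda^2)$ rules are available at $p$ in class $c$. Each such rule $\sigma\to\sigma_1\sigma_2$ has the following property, for all times $x$ and $q$ in any order:
\begin{equation}\label{eq:rule}
\text{the demands of $\sigma_1$ for $(p,x)$ and $\sigma_2$ for $(x,q)$ together contain that of $\sigma$ for $(p,q)$.}
\end{equation}
This follows from $D_b(p,q)\subseteq D_b(p,x)\cup D_b(x,q)$. For (R3), note also that a job of $K\cap I_1$ with $x\le r_i<q$ is demanded by $\sigma_2$.

\subsection{Existence of a Near-Optimal Decomposable Schedule}

A \emph{block} of a schedule is a maximal interval that lies within one zone and in which the processor is active.

\begin{lemma}\label{lem:ref}
There is a feasible schedule $F$ for $\J'$, with unrestricted speeds and $\bar E(F)\le(1+4\eps)\ROPT$, that has the following properties.
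\begin{enumerate}
\item No two gaps are adjacent, and no gap contains an allowed interval of $\J$. Every block touches an end of its zone.
\item Every piece runs without interruption, for a positive time, inside one block. The pieces fill the blocks.
\item If job $k$ runs at time $t$, then all jobs $i<k$ with $r_i\le t$ are complete by time $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a feasible schedule for $\J$ of relaxed energy at most $(1+\eps)\ROPT$, and merge adjacent gaps. Suppose that a maximal active period lies strictly inside a zone. If we shift it, the cost of the two neighboring gaps is a concave function of the shift. So we can shift it in one direction, at no extra cost, until it touches an event or another active period. Repeating this gives property 1. There are now fewer than $4n$ blocks, and they stay fixed.

By Lemma~\ref{lem:thin}(3), the same speeds can process all of $\J'$ except for volume $\eps V$. Give unused active time to the dummy. By Lemma~\ref{lem:thin}(2), every allowed interval of $\J'$ contains active time. By reassigning very short intervals, we can thus give each job $k$ a total time $\tau_k>0$, while losing at most $\eps V$ more volume. From \eqref{eq:sub} and~\eqref{eq:lip}, running each job $k$ at speed $v_k/\tau_k$ raises the relaxed energy by at most $2\eps V$.

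Reschedule the jobs within the blocks by EDF, with processing times $\tau_k$ and priority to smaller indices. This preserves feasibility and energy, fills the blocks, and gives property 3. No job is released in the interior of a block. So each job has at most one execution interval per block, and at most $4n\le\eps2^\lambda$ in total.

Distribute the $2^\lambda$ pieces of job $k$ so that an execution interval of length $\tau$ gets at least one and at most $\lceil2^\lambda\tau/\tau_k\rceil$ of them. Divide the interval equally among its pieces. Its volume grows by at most $v_k/2^\lambda$. By~\eqref{eq:lip}, the total extra cost is at most $\eps V$. The bound now follows from $V\le\ROPT$.
\end{proof}

The schedule $F$ has at most $m2^\lambda+4n\le4^\lambda$ pieces and gaps. Let $[p,q)$ be a possibly empty union of consecutive ones. We say that $[p,q)$ \emph{matches} a symbol if the pieces in it are exactly the demand for $(p,q)$. For a job symbol of $k$, we also require that the interval begin with a piece of $k$. For $R(I,K)$, we require that it be empty or begin with a piece of a job in $K$. In the latter case, a job $k\in K$ with the earliest release time is demanded, and hence
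\begin{equation}\label{eq:first}
r_k\le p<d_k .
\end{equation}

We build a binary \emph{decomposition tree}. Each node is a symbol with a matching interval, and the root is $S_m$ with $[0,d_{\max})$. There are three kinds of leaves:
\begin{itemize}
\item \emph{empty leaves}, whose interval is empty;
\item \emph{gap leaves}, with symbol $S_0$ and a non-empty interval, which is then a single gap;
\item \emph{block leaves}, with a job or range symbol and a non-empty interval inside one block.
\end{itemize}
Every other node $[p,q)$ gets a class $c$. It is split into $[p,x)$ and $[x,q)$ according to a rule available at $p$ in class $c$. That the children match their symbols will follow from this consequence of Lemma~\ref{lem:ref}(3):
\begin{equation}\tag{$\ast$}
\parbox{0.85\linewidth}{Suppose that $x=q$, or that a job with index above $b$ runs at $x$. Then a job $i\le b$ that is executed entirely in $[p,q)$ is executed entirely in $[p,x)$ if $r_i<x$, and entirely in $[x,q)$ otherwise.}
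\end{equation}

\paragraph{Nodes of a job $k$.}
We split $R_k$ at $x=q$. For $l\ge1$, we split $X_{k,l}$ at the start of the $(2^{l-1}+1)$-st piece of $k$ in the interval, and $(\ast)$ applies with $b=k-1$. We split $X_{k,0}$ at the end of its piece of $k$. By Lemma~\ref{lem:ref}(3), no job $i<k$ is released while this piece runs, so the two parts match $Y_k$ and $S_{k-1}$. The first part is a block leaf, and we call the second a \emph{nest of $k$}. In all three cases the class is the least $c$ with $k\in N_c(p)$.

\paragraph{Nodes $R(I,K)$ with $|I|>1$.}
We split at the first time $x$ in $[p,q)$ at which a job of $I_2$ runs, or at $x=q$ if there is none. Every $i\in I_1$ with $r_i\ge x$ lies in $K$, by~\eqref{eq:first}. Together with $(\ast)$, this shows that the two parts match the symbols in (R3). The class is $G$, and the rule is available by~\eqref{eq:first}.

\paragraph{Nests.}
We regard the root as a nest of the dummy. Consider a nest $[p,q)$ of $k$ that is not a leaf. Its symbol is $S_z$ with $z\in\{k-1,k\}$, and $r_k\le p\le d_k$. For $0\le b\le z$, let $p_b$ be the first time in $[p,q)$ at which a job with index above $b$ runs, or $q$ if there is none. By $(\ast)$, the interval $[p,p_b)$ matches $S_b$. Taking differences, $[p_a,p_b)$ matches $R(I,\{i\in I:r_i\ge p\})$ for each range $I=(a,b]$ with $b\le z$.

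Choose $k'\le z$ such that $[p_{k'-1},p_{k'})$ contains the most pieces. If the group of $k'$ is not visible at $p$, set $k'=k$ instead. We call $k'$ the \emph{favorite} of the nest. Partition $\{1,\dots,m\}$ into $\{k\}$, $\{k'\}$ and the maximal ranges that contain neither job. There are $O(\lambda)$ parts, and the parent of each contains $k$ or $k'$. Remove the parts of $\{1,\dots,z\}$ from right to left: for a part $(a,b]$, split the node $S_b$ at $p_a$ by (R2). Stop when the prefix node is a leaf. All these prefix nodes get the least class $c$ with $k,k'\in N_c(p)$.

\medskip
A node of class $c$ will be computed with relative error proportional to $c$. The first part of the next lemma shows that these errors add up to little.

\begin{lemma}\label{lem:tree}
The decomposition tree has the following properties.
\begin{enumerate}
\item On every path from the root to a leaf, the classes of the inner nodes sum to $O(\lambda^2G)$.
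\item For every block, $O(\lambda)$ inner nodes start in its interior.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $R_{k_1},\dots,R_{k_s}$ be the non-empty singleton range nodes on the path, so that $k_1>\dots>k_s$. Cut the path just above each of them, into stretches $0,\dots,s$. For $i\ge1$, stretch $i$ consists of nodes of job $k_i$, then prefix nodes of one nest of $k_i$, and then range nodes. Stretch $0$ has only the last two kinds. Each stretch has $O(\lambda)$ nodes.

For $1\le i<s$, the nest in stretch $i$ starts after a piece of $k_i$ and demands $k_{i+1}$. Therefore $r_{k_i}<r_{k_{i+1}}$, and the nodes of $k_i$ and the prefix nodes in this stretch all start in $[r_{k_i},r_{k_{i+1}}]$. Deadlines do not increase along the path, so all the jobs $k_i$ are allowed at time $r_{k_s}$. They thus belong to at most $\lambda$ groups. Let $\nu_i$ be the number of jobs in these groups with release time in $[r_{k_i},r_{k_{i+1}}]$. Each job is counted at most twice, so $\sum_i\nu_i\le2\lambda G$.

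Call stretch $i$ \emph{regular} if $1\le i<s$ and $k_{i+1}$ is the favorite of its nest. A regular stretch has no range node with $|I|>1$. At the start $p$ of any of its nodes, at most $\nu_i$ jobs of the group of $k_i$ are released in $[r_{k_i},p]$. Likewise, at most $\nu_i$ jobs of the group of $k_{i+1}$ are released in $[p,r_{k_{i+1}}]$. So all its classes are at most $2\nu_i$, and the regular stretches contribute $O(\lambda^2G)$.

Now let stretch $i$ be irregular with $1\le i<s$. There are two possibilities. Either the node $R_{k_{i+1}}$ contains at most half of the pieces of the nest, which happens at most $2\lambda$ times. Or the group of $k_{i+1}$ is not visible at the start of the nest. The groups of $k_1,\dots,k_i$ are visible there, so this group is new on the path, which happens at most $\lambda$ times. Including $0$ and $s$, there are $O(\lambda)$ irregular stretches, and each contributes $O(\lambda G)$.

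2. A non-empty prefix node $[p,q)$ begins with a gap or with a job released at $p$. So it does not start in the interior of a block. Any other inner node that starts there extends beyond the block, and hence contains the block's last piece. These nodes therefore lie on one path, and they are consecutive on it. As no prefix node is among them, there are $O(\lambda)$ of them.
\end{proof}

\section{The Dynamic Program}\label{sec:dp}

Set
\[
\gamma=\frac{\eps}{\lambda^2},\qquad \rho_c=\frac{\gamma c}{G},\qquad \delta=\frac{\eps\Lambda}{2n\,4^\lambda}.
\]
Then $\rho_G=\gamma$, and $4^\lambda\delta\le\eps\ROPT$ by Lemma~\ref{lem:bounds}. Let $\Gamma_c$ consist of the numbers $\delta(1+\rho_c)^i$, $i\ge0$, up to the first one that is at least $2\Lambda$. It has $\tO(G/(c\eps))$ elements.

The set $W$ of \emph{grid points} contains all events. For each zone $[t,t')$, it also contains the points $t+x$ and $t'-x$ with $x\in\Gamma_G$ that lie in the zone, and a point $t^+$. The latter is a second copy of $t$. It has the same numerical value, but it is ordered after $t$ and before every larger number. Thus $D_b(t^+,q)$ omits the jobs released at $t$. We have $|W|=\tO(n/\eps)$.

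Let $\fl p$ be the last grid point at or before $p$, and $\ce p$ the first one at or after $p$. Thanks to the points $t^+$, the times $p$ and $\fl p$ compare in the same way with every event. So the same rules are available at both. Each block of $F$ touches an end of its zone and has length $\ell\le\bar E(F)\le2\Lambda$. Hence every $p$ in its closure satisfies
\begin{equation}\label{eq:grid}
p-\fl p\le\delta+\gamma\ell\qquad\text{and}\qquad\ce p-p\le\delta+\gamma\ell .
\end{equation}

\begin{definition}
A \emph{label} is a pair $(q,E)$ of an \emph{end} and a \emph{cost}. It is \emph{valid} for a symbol $\sigma$ at time $p$ if some plan of cost at most $E$ covers $[p,q)$ and has a profile that can process the demand of $\sigma$ for $(p,q)$ within the allowed intervals. Here $[p,q)$ is empty if $q\le p$.
\end{definition}

The plan may extend beyond $[p,q)$, and demands shrink as $p$ grows. So a label that is valid at $p$ is valid at all later times. For an arbitrary time $p$, the following \emph{basic labels} are valid.
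\begin{itemize}
\item \emph{Empty labels.} A prefix symbol has the label $(p,0)$. The symbol $R(I,K)$ has the label $(q,0)$, where $q$ is the minimum of $p$ and the release times in $K$.
\item \emph{Run labels.} Let $\sigma$ be a job or range symbol, and let $p$ lie in the zone $[t,t')$. The demand for $(p,q)$ is the same for all $q\in(p,t']$; let $w$ be its volume. If all demanded jobs are allowed in this zone, then $\sigma$ has the labels $(q,e(q-p,w))$ for $q=\min\{p+x,t'\}$ and $x\in\Gamma_G$.
\end{itemize}

To \emph{$c$-trim} a list of labels, round every positive cost up to $\Gamma_c$, discarding the label if this is impossible. Then keep, for each cost, one label with the latest end. Suppose that the list has a label of cost at most $E$, where $E=0$ or $\delta\le E\le2\Lambda$. Then the trimmed list has a label of cost at most $(1+\rho_c)E$ that ends no earlier.

For $p\in W$, we keep a \emph{table} $T(\sigma,c,p)$ whenever $\sigma$ is the left side of a rule available at $p$ in class $c$. We also keep $T(S_0,G,p)$, and $T(Y_k,G,p)$ for $k\in N_G(p)$. Each table is stored together with a trimmed copy for every class.

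Tables are read through the lists $L_c(\sigma,p)$, which are defined for arbitrary times $p$. Such a list contains the basic labels of $\sigma$ at $p$. For each class $c'$, it also contains the $c$-trimmed copy of $T(\sigma,c',p')$, where $p'\le p$ is the last grid point for which this table exists, if there is one.

The table $T(\sigma,c,p)$ is the result of $c$-trimming the following labels.
\begin{enumerate}
\item The basic labels of $\sigma$ at $p$.
\item The labels of the last table $T(\sigma,c,p')$ with $p'<p$. They are not rounded again, since their costs lie in $\Gamma_c\cup\{0\}$.
\item If $\sigma=S_0$: for each $E\in\Gamma_G$ the label $(q,E)$, where $q$ is the last grid point such that $[p,q)$ is admissible and $h(q-p)\le E$.
\item For each rule $\sigma\to\sigma_1\sigma_2$ available at $p$ in class $c$, and each $(c_1,c_2)\in\{(c,G),(G,c)\}$: all labels
\[
(q,E_1+E_2)\quad\text{with}\quad(x,E_1)\in L_{c_1}(\sigma_1,p),\quad(q,E_2)\in L_{c_2}(\sigma_2,x).
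\]
\end{enumerate}
We treat $S_0$ first. Then, for $k=1,\dots,m$, we treat $Y_k$, then $X_{k,0},\dots,X_{k,\lambda}$, then the range symbols whose range ends at $k$ by increasing size, and then $S_k$. The tables of one symbol are filled by increasing $p$. In this order, every list is complete before it is read.

All labels are valid. For step 4, take the union of the two plans. It covers $[p,q)$, and the profiles add up, so it can process the demand by~\eqref{eq:rule}. It remains to show that a good label is found.

\begin{lemma}\label{lem:complete}
The list $L_G(S_m,0)$ contains a label with end $d_{\max}$ and cost $(1+O(\eps))\ROPT$.
\end{lemma}
\begin{proof}
Consider the endpoints of the intervals in the decomposition tree. Put $\hat p=\fl p$ if an inner node or a gap leaf starts at $p$, and $\hat p=p$ otherwise. For a non-empty leaf $u$ with interval $[p,q)$, let $E_u$ be the relaxed energy of $F$ in this interval. Define its \emph{extension} as $\xi_u=p-\hat p$ for a block leaf, and $\xi_u=(p-\hat p)+(\ce q-q)$ for a gap leaf.

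At each inner node, call a child with the most non-empty leaves below it \emph{heavy}, and the other child \emph{light}. Define budgets by
\[
B_u=\begin{cases}
0&\text{for an empty leaf,}\\
(1+\gamma)(E_u+\xi_u+\delta)&\text{for any other leaf,}\\
(1+\rho_c)\big((1+\rho_c)B_{\mathrm{heavy}}+(1+\gamma)B_{\mathrm{light}}\big)&\text{for an inner node of class $c$.}
\end{cases}
\]

We first bound the budget of the root. There are at most $4^\lambda$ non-empty leaves, and they partition $[0,d_{\max})$. By Lemma~\ref{lem:tree}(2), only $O(\lambda)$ points in the closure of each block are rounded. So \eqref{eq:grid} gives
\[
\sum_u(\xi_u+\delta)\le3\cdot4^\lambda\delta+O(\lambda\gamma)\bar E(F)=O(\eps)\ROPT .
\]
A path from the root to a non-empty leaf has at most $2\lambda$ light nodes. By Lemma~\ref{lem:tree}(1), the values $\rho_c$ on it sum to $O(\lambda^2\gamma)=O(\eps)$. Hence $B_{\mathrm{root}}=(1+O(\eps))\ROPT$. In particular, every budget is $0$ or lies in $[\delta,2\Lambda]$, so the trimming guarantee applies throughout.

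We now prove the following claim by induction from the leaves; for the root it gives the lemma.
\begin{quote}
Let $u$ have symbol $\sigma$ and interval $[p,q)$. For every time $p'\ge\hat p$ and every class $c$, the list $L_c(\sigma,p')$ has a label with end at least $\hat q$ and cost at most $(1+\rho_c)B_u$.
\end{quote}
By step 2, it suffices to find a label with end at least $\hat q$ and cost at most $B_u$, either among the basic labels at $p'$ or in some table of $\sigma$ at a grid point at or before $p'$.

\emph{Empty leaves.} The empty label at $p'$ suffices. For a range symbol, note that the demand is empty, so no job of $K$ is released before $q$.

\emph{Gap leaves.} A job $j\in\J$ with $\fl p<r_j$ and $d_j<\ce q$ would have its allowed interval in $[p,q)$, contrary to Lemma~\ref{lem:ref}(1). So the gap $[\fl p,\ce q)$ is admissible. It costs at most $E_u+\xi_u$, and step 3 puts a suitable label into $T(S_0,G,\fl p)$.

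\emph{Block leaves.} Let $[t,t')$ be the zone of the leaf and $w$ the volume of its demand. By~\eqref{eq:sub}, we have $q-p\le e(q-p,w)\le E_u$. Consider a start in the zone that equals $t$ only if $p=t$. The demand from such a start is contained in the demand of $u$. So it has volume at most $w$, and the run labels exist.

If $p'<t'$, then $p'$ is such a start. Take the least $x\in\Gamma_G$ with $x\ge q-\hat p$, so that $x\le(1+\gamma)(q-p+\xi_u)+\delta$. The run label for $x$ ends at or after $q$. By~\eqref{eq:lip}, it costs at most $E_u+x-(q-p)\le B_u$.

If $p'\ge t'$, let $p''$ be the last grid point before $t'$. Then $p''\ge t^+$ and $t'-p''\le\delta$. The run label at $p''$ for $x=\delta$ ends at $t'$ and costs at most $E_u+\delta$. The job of $\sigma$, or the job in~\eqref{eq:first} for a range symbol, is allowed in this zone and so lies in $N_G(p'')$. Therefore $T(\sigma,G,p'')$ exists, and it receives a suitable label in step 1.

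\emph{Inner nodes.} Let $u$ have class $c_u$ and split point $x$. Its rule $\sigma\to\sigma_1\sigma_2$ is available at $\hat p=\fl p$ in class $c_u$. In step 4 for $T(\sigma,c_u,\hat p)$, consider the choice that reads the heavy child in class $c_u$ and the light child in class $G$. The claim for the left child gives a label with some end $x'\ge\hat x$. The claim for the right child, applied at time $x'$, gives a label with end at least $\hat q$. Their costs sum to at most $(1+\rho_{c_u})B_{\mathrm{heavy}}+(1+\gamma)B_{\mathrm{light}}$. After trimming, the cost is at most $B_u$.
\end{proof}

\begin{theorem}\label{thm:main}
For speed scaling with sleep states, with any $P$ and $h$ as in Section~1, a feasible schedule of energy at most $(1+\eps)\OPT$ can be computed deterministically in time $\tO(\min\{n/\eps^4,\,n^2/\eps^3\})$, plus the time for one YDS schedule. For integer job data bounded by $U$, the total time is $\tO(n/\eps^4+n\log U)$.
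\end{theorem}
\begin{proof}
Compute $\J'$, fill the tables, and take the cheapest label with end $d_{\max}$ in $L_G(S_m,0)$. By Lemma~\ref{lem:complete}, its plan costs $(1+O(\eps))\ROPT$. The plan covers $[0,d_{\max})$, and its profile $\mu$ has $\df_{\J'}(\mu)=0$. Hence $\df_\J(\mu)\le\eps V$ by Lemma~\ref{lem:thin}. Lemmas~\ref{lem:repair} and~\ref{lem:bounds} yield a feasible schedule of energy at most
\[
(1+O(\eps))\ROPT+\eps V+E_Q\le(1+O(\eps))\OPT .
\]
Dividing $\eps$ by a constant gives the stated ratio.

For the running time, store each range sorted by release time, with prefix sums of volumes and suffix minima of deadlines. A range symbol is then a position in such a list. Binary search finds any symbol, table, basic label or gap label in polylogarithmic time. So a list $L_c(\sigma,p)$ has $\tO(G/(c\eps))$ labels and can be produced within the same time.

Evaluating a rule in class $c$ therefore takes time $\tO(G/(c\eps))\cdot\tO(1/\eps)$. At each grid point there are $O(c\lambda^2)$ rules and tables of class $c$. Summing over the classes, the work per grid point is $\tO(G/\eps^2)$. With $|W|=\tO(n/\eps)$ and $G=\tO(\min\{n,1/\eps\})$, the total is
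\[
\tO(nG/\eps^3)=\tO\big(\min\{n/\eps^4,\,n^2/\eps^3\}\big).
\]

To recover the plan, let every stored label point to the at most two labels from which it arose. One pass over this acyclic graph counts how often each run and gap occurs in the final plan. Keep one copy of each gap that occurs. Replace the copies of each run by one run with their total volume. This preserves the profile, and it does not raise the cost, by~\eqref{eq:lip} and $e(\ell,w)\ge w$. The size of the plan is now linear in the number of stored labels, so Lemma~\ref{lem:repair} also runs within the time bound. The bound for integer data follows from the computation of $y$ in Section~\ref{sec:prelim}.
\end{proof}

\end{document}
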